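# Soliton resolution for the Zakharov-Ito system, with peakons and compactons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an integrable two-component extension of the KdV equation whose Schrödinger spectral problem has a pole in the spectral parameter. Hone, Novikov and Verhoeven obtained its two-phase solutions from a perturbed Hénon-Heiles system, and asked how far soliton-type solutions represent the general one. We answer this question on the line when the second field is non-negative, for Sobolev data of any size on a constant background. Uniformly in space, the solution separates into one travelling wave for each eigenvalue, together with finitely many compactons whose number is fixed by the initial vacuum set. On some backgrounds, smooth data produce infinitely many peakons as $t\to\infty$. For global solutions of the next flow in the hierarchy, the long-time limits are homoclinic travelling waves, described by the perturbed Hénon-Heiles system.

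## 1 Introduction

The system
$$u_t=u_{xxx}+6uu_x+v_x,\qquad v_t=4u_xv+2uv_x \tag{1.1}$$
goes back to Zakharov [19] and Ito [10]. Hone, Novikov and Verhoeven [9] arrived at it from a scalar equation of second order in time, and derived its Lax pair
$$\psi_{xx}=Q\psi,\qquad \psi_t=(2u+4\lambda)\psi_x-u_x\psi,\qquad Q=\lambda-u-\frac{v}{4\lambda}, \tag{1.2}$$
which is of the energy-dependent type treated by Antonowicz and Fordy [1]. They reduced the travelling waves of (1.1) to a quadrature (see also [14]), identified those of the next flow with a perturbed Hénon-Heiles system, and plotted soliton collisions. They left open how much of the general solution is captured by such special solutions.

The Cauchy problem has been studied more recently, with $v=\rho^2$. Wu and Shao [17] proved global well-posedness on the zero background and orbital stability of the KdV solitons, leaving asymptotic stability open. On a background with $\rho>0$ there are fast and slow solitary waves. Orbital stability of the fast ones is due to Luo and Yang [13], who left the slow ones open, and Hakkaev, Stanislavova and Stefanov [8] proved spectral stability of fast waves on general backgrounds. Action-angle variables are given in [18], and approximation of jets by finite-gap solutions is studied for related systems in [15]. We know of no earlier description of the long-time behaviour of general solutions.

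Here we prove soliton resolution for (1.1) with $v\ge0$. There is no assumption on the size of the data, on their rate of decay, or on the number of eigenvalues. For rapidly decaying KdV data such a result is classical [7], and our concern is with $v\not\equiv0$. The field $\rho$ is transported without dispersion, and the usual conservation laws allow it both to concentrate and to vanish. Both effects appear in the answer, as peakons and as compactons.

The method is to classify all limits of space-time translates of a solution. The idea that limits of translates are reflectionless comes from the work of Breimesser and Pearson [3] and Remling [16] on spatial translates of Schrödinger operators. We also use local sum rules, as in [5, 11], and the exponential representation of the Green function, as in [4]. No inverse problem has to be solved at the singular point $\lambda=0$.

The next section describes the travelling waves and states the theorem. Section 3 concerns the spectral problem, and section 4 the spectra of the limits. In section 5 we identify the limits and complete the proof. We return to the Hénon-Heiles system in section 6, and list some open problems in section 7.

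## 2 Travelling waves and soliton resolution

Fix $a\in\mathbb R$ and $b\ge0$. We consider real solutions with
$$v=\rho^2,\qquad \rho_t=2(u\rho)_x,\qquad u_0-a,\ \ \rho_0-b\in H^4(\mathbb R), \tag{2.1}$$
where $u_0,\rho_0$ are the initial data. On the background $(u,v)=(a,b^2)$, the potential $Q$ equals
$$\kappa^2=\frac{(\lambda-\alpha)(\lambda-\beta)}{\lambda},\qquad \alpha,\beta=\tfrac12\Big(a\mp\sqrt{a^2+b^2}\Big). \tag{2.2}$$
Let $\Sigma=(-\infty,\alpha]\cup[0,\beta]$, and take $\operatorname{Re}\kappa>0$ off $\Sigma$. The *gaps* are $(\alpha,0)$, which may be empty, and $(\beta,\infty)$. An *eigenvalue* is a point $\lambda\notin\Sigma$ at which $\psi_{xx}=Q\psi$ has a non-zero solution in $H^1(\mathbb R)$.

The travelling waves of [9] are given by $f'^2=-2\mathcal Q(f)/f$, where $f=u+c/2$, $c$ is the speed and $\mathcal Q$ is a quartic. Choosing the roots of $\mathcal Q$ to be $-2\alpha,-2\beta,-2\sigma,-2\sigma$, and putting $f=-2\mu$, gives $c=-2a-4\sigma$ and
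$$\mu'^2=\frac{4(\mu-\alpha)(\mu-\beta)(\mu-\sigma)^2}{\mu},\qquad u=a+2(\sigma-\mu),\qquad v\mu^2=b^2\sigma^2. \tag{2.3}$$
Suppose that $\sigma$ lies in a gap with left end $\sigma_-$. Let $\mu(z)$ be the even solution which increases from $\mu(0)=\sigma_-$ to $\mu(+\infty)=\sigma$, and write the wave as $(a+U_\sigma,\,b^2+V_\sigma)$. Its height is $U_\sigma(0)=2(\sigma-\sigma_-)$. There are three cases.

For $b>0$ the wave is smooth. It is the fast solitary wave if $\sigma>\beta$, and the slow one if $\alpha<\sigma<0$.

For $b=0$ and $\sigma_-=a$ it is the KdV soliton, with $U_\sigma=2k^2\operatorname{sech}^2kz$, $k^2=\sigma-a$ and $V_\sigma=0$.

For $b=0$ and $a<0<\sigma$ we have $\sigma_-=0$, and the wave is a *peakon*:
$$U_\sigma=2k^2\operatorname{sech}^2(k|z|+\vartheta),\qquad V_\sigma=8\sigma\sqrt{-a}\;\delta(z), \tag{2.4}$$
with $k^2=\sigma-a$ and $k\tanh\vartheta=\sqrt{-a}$. Here we define $V_\sigma$ to be the mass that cancels the delta function in $U_\sigma''$.

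When $b>0$, the value $\sigma=0$ gives one more wave, of speed $-2a$. This is the *compacton*
$$U_0=-2\alpha\operatorname{cn}^2\big(\sqrt{\beta-\alpha}\;z\big),\qquad V_0=-b^2\qquad\text{for }|z|<z_0, \tag{2.5}$$
with $U_0=V_0=0$ elsewhere. The squared modulus is $-\alpha/(\beta-\alpha)$, and $z_0$ is the first positive zero of $U_0$. Thus the compacton is one arch of a cnoidal wave, filling an interval on which $v=0$.

If $\alpha<0$, we define the *vacuum index* $M$ to be the largest dimension of a space of real functions $\phi\in H^1(\mathbb R)$ satisfying
$$\rho_0\phi\equiv0,\qquad \int(\phi_x^2-u_0\phi^2)\,dx\le0. \tag{2.6}$$
In particular, $M=0$ whenever the zero set of $\rho_0$ has no interior. If $\alpha=0$ we put $M=0$. Since $v$ may tend to a measure, we also use the norm $\|h\|_*=\sup_x\big|\int e^{-|x-y|}h(y)\,dy\big|$.

**Theorem 1.** *Let the data satisfy (2.1), and if $b=0$ and $a<0$, assume that $M=0$. Then the solution is global and $M$ is finite. The eigenvalues $\lambda_j$ of the initial data are real and bounded, and can accumulate only at the left ends of the gaps. There are functions*
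$$x_j(t)=-(2a+4\lambda_j)t+O(\sqrt t),\qquad y_k(t)=-2at+O(\sqrt t)\quad(1\le k\le M)$$
*such that, for every finite set $J$ of indices,*
$$\limsup_{t\to\infty}\Big\|u-a-\sum_{j\in J}U_{\lambda_j}(\cdot-x_j)-\sum_{k=1}^MU_0(\cdot-y_k)\Big\|_\infty\le\sup_{j\notin J}\|U_{\lambda_j}\|_\infty, \tag{2.7}$$
$$\limsup_{t\to\infty}\Big\|v-b^2-\sum_{j\in J}V_{\lambda_j}(\cdot-x_j)-\sum_{k=1}^MV_0(\cdot-y_k)\Big\|_*\le\sup_{j\notin J}\|V_{\lambda_j}\|_*. \tag{2.8}$$
*Moreover $u(\cdot+x_j(t),t)\to a+U_{\lambda_j}$ locally uniformly, and $v(\cdot+x_j(t),t)\to b^2+V_{\lambda_j}$ vaguely as measures. If $b>0$ and $\rho_0>0$, then (2.8) also holds in the supremum norm.*

The right-hand sides tend to zero as $J$ exhausts the eigenvalues, and are zero if $J$ contains all of them. So both remainders tend to zero when $J$ is enlarged slowly enough with $t$. The extra hypothesis for $b=0$, $a<0$ cannot simply be dropped, because a smooth KdV soliton with $\rho\equiv0$ never becomes a peakon.

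**Corollary 2.** *If $b=0$, $a<0$ and $\rho_0>0$, then infinitely many of the waves in (2.7) are peakons, and $\|\rho(t)\|_\infty\to\infty$.*

**Corollary 3.** *If $b>0$ or $a\ge0$, then every wave $(U_\sigma,V_\sigma)$ with $\sigma$ in a gap is asymptotically stable in the following sense. Given $\delta>0$, let the data satisfy (2.1), with $(u_0,\rho_0)$ close enough to the wave in $L^2\times L^2$. Then there is an eigenvalue $\lambda_1$ with $|\lambda_1-\sigma|<\delta$, the solution converges locally to the corresponding wave in the frame $x_1(t)$, and*
$$\limsup_{t\to\infty}\|u-a-U_{\lambda_1}(\cdot-x_1)\|_\infty\le2\delta .$$

## 3 Conservation laws and Weyl functions

We first obtain global existence, following the argument of [17] for $a=b=0$. Put $p=u-a$ and $r=\rho-b$. The background adds the terms $(6ap+2br)_x$ and $(2bp+2ar)_x$ to the equations for $p$ and $r$. These are skew-symmetric with constant coefficients, so they drop out of the energy estimates. The local theory of [17, Theorem 1.1] therefore applies unchanged: there is a unique solution, continuous in $H^4\times H^4$, which persists while its $H^2\times H^2$ norm is finite.

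The system has the conserved densities
$$u,\qquad \rho,\qquad u^2+v,\qquad u_x^2-2u^3-2uv,\qquad (u_{xx}+v)^2-10uu_x^2+5u^4+6u^2v .$$
After subtracting constants and multiples of $p$, $r$ and $p_{xx}$, the last three become
$$p^2+r^2,\qquad p_x^2+O\big((1+|p|)(p^2+r^2)\big),\qquad (p_{xx}+v-b^2)^2+O\big((1+p^2)(p_x^2+p^2+r^2)\big).$$
Using these in turn, with $\|p\|_\infty^2\le\|p\|_2\|p_x\|_2$, we find that
$$\sup_t\big(\|p\|_{H^1}+\|r\|_2+\|p_{xx}+v-b^2\|_2\big)<\infty. \tag{3.1}$$
Since $v-b^2=r^2+2br$, it follows that $p_{xx}$ is bounded in $L^1+L^2$, so $p_x$ is bounded. Hence $\|\rho\|_\infty$ grows at most exponentially, and so does $\|p_{xx}\|_2$. Finally,
$$\frac12\frac{d}{dt}\int(p_{xx}^2+r_{xx}^2)\,dx=\int(15p_xp_{xx}^2+5p_xr_{xx}^2+10r_xp_{xx}r_{xx})\,dx .$$
As $\|r_x\|_\infty\le C\|r\|_{H^2}$, Gronwall's inequality shows that the solution is global.

Let $\mathcal K$ be the set of pairs $(u,v)$ in which $v$ is a non-negative measure, $\|u-a\|_{H^1}\le C_0$, and $v-b^2$ is the sum of a finite measure and an $L^2$ function, each of norm at most $C_0$. For large $C_0$, the solution stays in $\mathcal K$. This set is translation invariant. It is also sequentially compact, if convergence means locally uniform convergence of $u$ and vague convergence of $v$.

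For a pair in $\mathcal K$, consider the bounded form
$$\mathfrak q_\lambda[\phi]=\int\big(|\phi_x|^2+Q|\phi|^2\big)$$
on $H^1$ of the line or of a half-line. Write $\eta=\operatorname{Im}\lambda$. In all estimates, $\lambda$ lies in a bounded subset of the upper half-plane, away from $0$, and the constants are uniform on $\mathcal K$. Since $v\ge0$, we have $\operatorname{Im}Q\ge C^{-1}\eta(1+v)$ and $|Q|\le C(1+v)$, so that
$$|\mathfrak q_\lambda[\phi]|\ge C^{-1}\eta\,\|\phi\|_{H^1}^2. \tag{3.2}$$
By the Lax-Milgram lemma, $-\partial_x^2+Q:H^1\to H^{-1}$ is invertible. Let $g(x;\lambda)$ be the diagonal value of its Green function. Recall that a Herglotz function is an analytic map of the upper half-plane to itself. We need three properties of $g$.

**(G1)** *The function $1/g$ is Herglotz in $\lambda$, and $g\sim1/(2\sqrt\lambda)$ as $\lambda\to+\infty$.* Indeed, $\bar g$ is the value of $\mathfrak q_\lambda$ on the Green function. For large real $\lambda$ we have $1/g=\min\{\mathfrak q_\lambda[\phi]:\phi(x)=1\}$, and $\mathfrak q_\lambda[\phi]=(1+O(1/\lambda))\int(|\phi_x|^2+\lambda|\phi|^2)$.

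**(G2)** *The function $g$ is meromorphic off $\Sigma$, and real in the gaps. Its only possible poles are simple ones at the eigenvalues, which are real. The residue at an eigenvalue $\sigma$ is $\phi(x)^2$, where $\phi$ is the real eigenfunction normalized by*
$$\int\Big(1+\frac{v}{4\sigma^2}\Big)\phi^2=1. \tag{3.3}$$
This follows from the analytic Fredholm theorem, because $\mathfrak q_\lambda$ is a compact perturbation of the background form. The weight in (3.3) is $\partial_\lambda Q$.

**(G3)** *If a sequence converges in $\mathcal K$, then its functions $g$ converge to that of the limit, locally uniformly in $x$ and in non-real $\lambda$.* By (3.2) the Green functions are bounded in $H^1$. Any weak limit solves the limiting equation, whose solution is unique. By the Herglotz representation, the convergence extends across any real interval that is free of singularities for the whole sequence, and residues at a common isolated pole converge.

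In particular, (G3) gives $g\to1/(2\kappa)$ as $|x|\to\infty$.

On half-lines, (3.2) gives the Weyl solutions $\psi_\pm$, which lie in $H^1$ near $\pm\infty$. They have no zeros, and $|\psi_\pm(y)|\le C\eta^{-1}|\psi_\pm(x)|$ for $\pm(y-x)\ge0$. We have $g=\psi_+\psi_-/W$, where $W=\psi_+\psi_{-,x}-\psi_{+,x}\psi_-$. Differentiating twice yields the Ermakov-Pinney equation
$$2gg_{xx}-g_x^2-4Qg^2+1=0, \tag{3.4}$$
which holds in the sense of measures.

When $v$ is a function, $1/g=m_++m_-$, where the Weyl functions $m_\pm=\mp\psi_{\pm,x}/\psi_\pm$ are Herglotz. Integration by parts gives
$$m_+(x)-\kappa=\int_x^\infty\big(Q(y)-\kappa^2\big)\frac{\psi_+(y)}{\psi_+(x)}\,e^{-\kappa(y-x)}\,dy,$$
and similarly for $m_-$. Since $\operatorname{Re}\kappa\ge C^{-1}\eta$, Young's inequality implies that
$$\|m_\pm-\kappa\|_{L^2_x}+\|m_\pm-\kappa\|_{L^\infty_x}\le C\eta^{-2}. \tag{3.5}$$
This estimate uses $u-a$ only through its norm in $L^2\cap L^\infty$.

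We now specialize to the initial data. For $\lambda$ in a gap, let $N(\lambda)$ be the number of negative eigenvalues of $-\partial_x^2+Q$. This number is finite, and by Sturm's theorem it equals the number of zeros of $\psi_-$. Since $\partial_\lambda Q>0$, it is non-increasing in each gap and drops by one at each $\lambda_j$. It vanishes for large $\lambda$. This proves the assertions of Theorem 1 about the location of the $\lambda_j$.

**Lemma 4.** *If $\alpha<0$, there is an interval $(-\epsilon,0)\subset(\alpha,0)$, free of eigenvalues, on which $N(\lambda)=M$.*

*Proof.* By monotonicity, $N$ has a constant value $k$ on some interval $(-\epsilon,0)$. For $\lambda<0$, the form $\mathfrak q_\lambda$ is negative on non-zero functions satisfying (2.6), so $k\ge M$.

Conversely, take $\lambda_n\uparrow0$, and choose $L^2$-orthonormal bases of $k$-dimensional spaces on which $\mathfrak q_{\lambda_n}<0$. These are bounded in $H^1$, so we may assume that they converge weakly. Let $\phi_n\rightharpoonup\phi$ be a fixed unit combination of the basis elements. For each $\lambda\in(\alpha,0)$, we have $\mathfrak q_\lambda[\phi_n]<0$ for large $n$. As $\mathfrak q_\lambda$ is a positive definite form plus a compact one, it follows that $\phi\ne0$ and $\mathfrak q_\lambda[\phi]\le0$. Letting $\lambda\uparrow0$ gives (2.6). Hence $M\ge k$. ∎

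Choose the origin so that no eigenfunction of the initial data vanishes there. Let $m_\pm^0$ denote the Weyl functions at $x=t=0$.

**Lemma 5.** *The boundary values $\log\operatorname{Im}m_\pm^0(s+i0)$ are locally integrable in the interior of $\Sigma\setminus\{0\}$.*

*Proof.* We treat $m_+^0$, by the method of [5, 11]. Let $I=[s_1,s_2]$ lie in this interior, so that $\kappa$ is purely imaginary and non-zero on $I$. Replace the data by the background for $x>R$, and take $\psi_+=e^{-\kappa x}$ there. Call the resulting Weyl function $m^R$. The Wronskian of $\psi_+$ and $\bar\psi_+$ gives $|\psi_+(0)|^2\operatorname{Im}m^R(0)=|\kappa|$ on $I$.

The difference $h=m^R-\kappa$ satisfies $h_x=2\kappa h+h^2-(Q-\kappa^2)$ and $h(R)=0$. Also $\log\psi_+(0)=\int_0^Rh\,dx$. Therefore
$$\log\psi_+(0)-\frac1{2\kappa}\int_0^R(Q-\kappa^2)\,dx=-\frac1{2\kappa}\Big(h(0)+\int_0^Rh^2\,dx\Big).$$
By (3.5), the right-hand side is $O(\eta^{-4})$, uniformly in $R$. On $I$, the real part of the left-hand side is $\log|\psi_+(0)|$. Multiply by $\chi=(\lambda-s_1)^4(\lambda-s_2)^4$, integrate over $I$, and deform the contour to a semicircle. This gives
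$$\int_I\chi\log\operatorname{Im}m^R(0)\,ds\ge-C .$$

As $R\to\infty$, we have $m^R(0)\to m_+^0$ in the upper half-plane, so the representing measures converge vaguely. Under such convergence, the integral of $\chi$ times the logarithm of the absolutely continuous density is upper semicontinuous [12, section 5]. Hence the same lower bound holds for $m_+^0$. The positive part of the logarithm is integrable because $\operatorname{Im}m^0_+$ is. ∎

## 4 Reflectionless limits

Normalize $\psi_\pm(0,0)=1$, and let $\psi_\pm$ evolve by (1.2). The induced linear equation for $(\psi,\psi_x)$ is trace-free, and its coefficients are bounded in $x$ on finite time intervals. It follows that $\psi_\pm$ remain Weyl solutions, that the eigenvalues are conserved, and that
$$W=\psi_+\psi_-(m_++m_-)=m_+^0+m_-^0$$
is constant. We shall study
$$F=\psi_+/\psi_-,\qquad \Theta=\kappa\,\big(x+(2a+4\lambda)t\big),$$
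with the help of two elementary lemmas.

**Lemma 6.** *If $h(x,t)$ is $C^1$, $h(0,0)=0$, and $\|h_x\|_{L^2_x},\|h_t\|_{L^2_x}\le K$ for all $t\ge0$, then $|h(x,t)|\le3K\sqrt{|x|+t}$.*

*Proof.* Integrate along the path through $(0,0)$, $(x+z,0)$, $(x+z,t)$ and $(x,t)$. Average over $0<z<t$, and apply the Cauchy-Schwarz inequality in the space variable to each segment. ∎

**Lemma 7.** *Let $D$ be a disc centred on the real axis, and let $E$ be analytic in $D$, with $\operatorname{Re}E$ or $\operatorname{Im}E$ constant on the real diameter. If $|E|\le K\eta^{-2}$ in the upper half of $D$, then $|E|+|E'|\le C_DK$ in the concentric disc $\frac12D$.*

*Proof.* Cauchy's estimate and reflection give $|E'|\le CK|\eta|^{-3}$ on $\frac34D$. Let $s_1,s_2$ be the real boundary points of this disc. On its boundary, $|(\lambda-s_1)(\lambda-s_2)|$ is proportional to $|\eta|$. The maximum principle for $(\lambda-s_1)^3(\lambda-s_2)^3E'$ therefore bounds $E'$ on $\frac12D$. Integrating from a fixed point in the upper half bounds $E$. ∎

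From (1.2) we have
$$(\log F)_x=-(m_++m_-),\qquad(\log F)_t=-(2u+4\lambda)(m_++m_-).$$
So (3.1), (3.5) and Lemma 6 give the basic estimate
$$|\log F+2\Theta|\le C\eta^{-2}\sqrt{|x|+t}. \tag{4.1}$$

Now take any sequence $(x_n,t_n)$, with $t_n\to\infty$, along which $(u,v)(x_n+\cdot\,,t_n)$ converges in $\mathcal K$. Denote the limit by $(\tilde u,\tilde v)$ and its diagonal Green function by $\tilde g$. A subscript $n$ means evaluation at $(x_n,t_n)$, and $T_n=|x_n|+t_n$.

**Proposition 8.** *For every $x$, we have $\arg\big(1/\tilde g(x;s+i0)\big)=\pi/2$ for almost every $s\in\Sigma$.*

*Proof.* Shifting $x_n$, we may take $x=0$. Along a subsequence,
$$\Theta_n/T_n\to\theta=\kappa\big(\xi+(2a+4\lambda)\tau\big),\qquad(\xi,\tau)\ne(0,0).$$
The function $\theta$ continues analytically across the interior of $\Sigma\setminus\{0\}$, where it is purely imaginary, and $\theta'$ has only finitely many zeros. Take a small disc $D$, with real diameter $I$, about any point of this interior at which $\theta'\ne0$. For large $n$, in the upper half of $D$, the real part of $\Theta_n$ has a fixed sign and modulus at least $c_0T_n\eta$, with $c_0>0$. We suppose that the sign is positive. Otherwise the roles of $\psi_+$ and $\psi_-$ are exchanged.

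We begin with the boundary values. By Lemma 5, $\operatorname{Im}m_\pm^0>0$ almost everywhere on $I$. The Wronskian of $\psi_\pm$ with its conjugate gives $|\psi_\pm|^2\operatorname{Im}m_\pm=\operatorname{Im}m_\pm^0$. Since $|W|\ge|\psi_+\psi_-|\operatorname{Im}m_\pm$, we deduce that
$$\big|\log|F_n|\big|\le w:=\log\frac{|W|^2}{\operatorname{Im}m_+^0\,\operatorname{Im}m_-^0}. \tag{4.2}$$
The function $w$ is integrable on $I$, by Lemma 5 and the local integrability of the logarithm of the Herglotz function $W$.

Next write $\bar\psi_+=A(\psi_-+\gamma\psi_+)$, where $A\neq0$ and $\gamma$ depend on $s$ alone. Taking the Wronskian with $\psi_+$ gives $AW=2i|\psi_+|^2\operatorname{Im}m_+$. Multiplying by $\psi_+$ instead gives $|\psi_+|^2=A\psi_+\psi_-(1+\gamma F)$. Thus $m_++m_-=2i(1+\gamma F)\operatorname{Im}m_+$, so that
$$\arg(1/g_n)=\frac\pi2+\arg(1+\gamma F_n),\qquad\operatorname{Re}(1+\gamma F_n)\ge\frac12 . \tag{4.3}$$

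We now estimate $F_n$ just above $I$. Put
$$\mathcal C[h](\lambda)=\frac1{\pi i}\int_I\frac{h(s)\,ds}{s-\lambda},\qquad E_n=\log F_n+2\Theta_n-\mathcal C\big[\log|F_n|\big].$$
The real part of $\mathcal C[h]$ is the Poisson integral of $h$.

The value $\psi_\pm(x_n,t_n)$ is a linear combination of $1$ and $m_\pm^0$, with coefficients analytic for $\lambda\neq0$. Solving (1.2) backwards from $(x_n,t_n)$ shows that its reciprocal is such a combination of $1$ and $m_\pm(x_n,t_n)$. Hence $\big|\log|F_n|\big|$ is bounded by a constant, depending on $n$, plus four terms $\log|m+i|$ with $m$ Herglotz. Each such term is bounded in $L^2$ on the segments $I+i\eta$, because $\log(m+i)$ has bounded imaginary part. So $\log|F_n|$ attains its boundary values in $L^1(I)$. It follows that $\operatorname{Re}E_n$ tends to zero in $L^1$ on compact subintervals of the open diameter, and $E_n$ extends to $D$ by reflection.

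By (4.1) and (4.2), $|E_n|\le C\eta^{-2}\sqrt{T_n}$. Lemma 7 then gives $|\operatorname{Re}E_n|\le C\eta\sqrt{T_n}$ in the upper half of $\frac12D$. With $\Omega=\exp\mathcal C[w]$, we conclude that
$$|F_n/\Omega|\le e^{-c_0T_n\eta} \tag{4.4}$$
there, for large $n$.

Let $I'$ be the real diameter of $\frac12D$. By (4.4), Cauchy's theorem and dominated convergence,
$$\int_{I'}(F_n/\Omega)^k\chi\,ds\to0$$
for each $k\ge1$ and each polynomial $\chi$. By density, the same holds for each $\chi\in L^1(I')$. On the set where $|\gamma\Omega|\le K$, the values $\gamma F_n$ lie in the compact convex set $\{|z|\le K,\ \operatorname{Re}z\ge-\frac12\}$. On the latter set, Runge's theorem shows that $\log(1+z)$ is a uniform limit of polynomials vanishing at $0$. Hence $\arg(1+\gamma F_n)\to0$ weakly on $\{|\gamma\Omega|\le K\}$. These arguments are bounded and $K$ is arbitrary, so (4.3) gives $\arg(1/g_n)\to\pi/2$ weakly on $I'$.

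On the other hand, $\log(1/g_n)\to\log(1/\tilde g)$ in the upper half-plane, by (G3). The imaginary parts are bounded, so their boundary values converge weakly. This proves the result on $I'$, and such intervals cover almost all of $\Sigma$. ∎

By (G2) and (G3), every eigenvalue of the limit is one of the $\lambda_j$. The next result shows that at most one of them survives.

**Proposition 9.** *If $\lambda_j$ is an eigenvalue of the limit, then $x_n=-(2a+4\lambda_j)t_n+O(\sqrt{t_n})$.*

*Proof.* After a fixed shift of $x_n$, we may assume that $\tilde g(0;\lambda)$ has a pole at $\lambda_j$. By the choice of origin, $m_\pm^0$ are analytic near $\lambda_j$, and $W$ has a simple zero there. Take a disc $D$ about $\lambda_j$ on whose closure $m_\pm^0$ are analytic, and $W/(\lambda-\lambda_j)$ and $(\lambda-\lambda_j)\tilde g$ are analytic and non-zero.

By (G3), for large $n$ the product $\psi_+\psi_-=Wg_n$ has no zeros in $D$. Thus $\log F_n+2\Theta_n$ extends analytically to $D$, with constant imaginary part on the diameter. By (4.1) and Lemma 7, its value at $\lambda_j$ is $O(\sqrt{T_n})$. But $\psi_+=\psi_-$ at an eigenvalue, so $F_n(\lambda_j)=1$. Taking real parts gives $\Theta_n(\lambda_j)=O(\sqrt{T_n})$. This forces $T_n=O(t_n)$, and the result follows. ∎

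It remains to control the point $\lambda=0$. Suppose that $\alpha<0$, and let $\lambda\in(-\epsilon,0)$. Take $\psi_\pm$ to be real Weyl solutions, with any normalization. By (1.2), their zeros move according to
$$\dot X=-2u(X,t)-4\lambda. \tag{4.5}$$
By Lemma 4, $\psi_-$ therefore has exactly $M$ zeros $X_1(t;\lambda)<\dots<X_M(t;\lambda)$ at every time. We claim that
$$X_k(t;\lambda)=-2at+O(\sqrt t). \tag{4.6}$$

There is nothing to prove unless $M>0$, in which case $b>0$ by hypothesis. Define a mass coordinate $Y$ by $Y_x=\rho$, $Y_t=2u\rho$ and $Y(0,0)=0$. Lemma 6 gives
$$Y=b(x+2at)+O\big(\sqrt{|x|+t}\big).$$
Since $Y$ is constant along the particle paths $\dot X=-2u$, each such path satisfies $X=-2at+O(\sqrt t)$. It is therefore enough to trap $X_k$ between two particle paths.

As $\lambda<0$, equation (4.5) shows that $X_k(t;\lambda)$ stays to the right of the particle path with the same initial point. For the other bound, choose $R$ so that the zeros of $\rho_0$ lie in $(-R,R)$. For every $\lambda'\in(-\epsilon,0)$, the initial form $\mathfrak q_{\lambda'}$ is negative on an $M$-dimensional space of functions supported in $(-R,R)$. Hence $X_M(0;\lambda')<R$. By Sturm comparison, $X_k(t;\lambda)\le X_k(t;\lambda')$ for $\lambda<\lambda'<0$. So $X_k(t;\lambda)$ lies to the left of the solution of $\dot X=-2u-4\lambda'$ that starts at $R$. As $\lambda'\uparrow0$, this solution tends to the particle path from $R$, which proves (4.6).

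**Proposition 10.** *If $\tilde g(x;\lambda)<0$ for some $x$ and some $\lambda\in(-\epsilon,0)$, then $M>0$, $b>0$ and $x_n/t_n\to-2a$. In particular, the limit has no eigenvalue.*

*Proof.* From $g=\psi_+\psi_-/W$, we have $g_x=1$ at a zero of $\psi_-$ and $g_x=-1$ at a zero of $\psi_+$. The function $\tilde g(\cdot\,;\lambda)$ is positive far to the right. So for large $n$, $g(\cdot\,,t_n;\lambda)$ crosses zero upwards within a bounded distance of $x_n$. This crossing is one of the $X_k$, and we can apply (4.6) and Proposition 9. ∎

## 5 Ermakov-Pinney equation and asymptotic profiles

We can now determine $\tilde g$. Fix $x$. In each gap, $1/\tilde g$ is real and increases between its poles. Hence a maximal interval on which it is negative must end at a zero of $1/\tilde g$ or at the right end of the gap. As $1/\tilde g>0$ for large $\lambda$, such an interval ends at an eigenvalue of the limit or at $0$.

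By Propositions 9 and 10, only one endpoint $\sigma$ can occur, and it is independent of $x$. We take $\sigma=\lambda_j$ if the limit has the eigenvalue $\lambda_j$, and otherwise we take $\sigma=0$ and $\sigma_-=\alpha$. The interval is then $(\mu(x),\sigma)$, and it may be empty.

A Herglotz function is determined up to a positive factor by the argument of its boundary values. By Proposition 8, the arguments of $1/\tilde g$ and $2\kappa$ agree almost everywhere, except on $(\mu,\sigma)$, where they differ by $\pi$. Fixing the factor by (G1), we obtain
$$\tilde g=\frac{\lambda-\mu(x)}{2\kappa\,(\lambda-\sigma)},\qquad\sigma_-\le\mu\le\sigma. \tag{5.1}$$
This is the one-phase ansatz of [9], which is thus forced on every limit. Substitution into (3.4) gives
$$-2(\lambda-\mu)\mu''-\mu'^2-4\Big(\lambda-\tilde u-\frac{\tilde v}{4\lambda}\Big)(\lambda-\mu)^2+4\kappa^2(\lambda-\sigma)^2=0. \tag{5.2}$$
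The coefficients of $\lambda^2$, $\lambda^{-1}$ and $\lambda$ yield
$$\tilde u=a+2(\sigma-\mu),\qquad\tilde v\mu^2=b^2\sigma^2,\qquad2\mu''=\tilde v-b^2+4(\sigma-\mu)(\sigma-3\mu+2a). \tag{5.3}$$
Thus $\mu\to\sigma$ as $|x|\to\infty$. On the open set where $\mu\ne0$, the function $\mu$ solves a regular second order ODE, and setting $\lambda=\mu$ in (5.2) gives the first integral (2.3). There are three cases.

*(i) $\sigma=\lambda_j$ and $\sigma_-\ne0$.* Here $\mu$ never vanishes, and $\mu\not\equiv\sigma$ because the pole is present. By (2.3), the minimum value of $\mu$ is $\sigma_-$. So the limit is a translate of the smooth wave $(a+U_\sigma,b^2+V_\sigma)$.

*(ii) $\sigma=\lambda_j$ and $\sigma_-=0$.* Then $b=0$, $a\le0$, and $\tilde v$ is supported where $\mu=0$. On a component of $\{\mu>0\}$, uniqueness for the ODE gives $\mu<\sigma$, and then (2.3) shows that $\mu$ is strictly monotone. So there are exactly two components, both half-lines, on which $\mu$ runs between $0$ and $\sigma$.

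If $\mu$ vanished on an interval between them, then (5.2) would give $a=0$ and $\tilde v=-4\sigma^2$ there, contradicting $\tilde v\ge0$. Hence $\mu$ has a single zero. At this point $\mu'$ jumps by $4\sigma\sqrt{-a}$, and by (5.3) the mass of $\tilde v$ is twice the jump. The limit is a translate of the peakon (2.4) if $a<0$, and of the KdV soliton if $a=0$.

*(iii) $\sigma=0$.* If $\mu\equiv0$, then (5.3) shows that the limit is the background. Otherwise $b>0$, by Proposition 10. On each component of $\{\mu<0\}$ we have $\tilde v=0$, and (2.3) and (5.3) show that $-2\mu$ is a translate of the arch (2.5). There are finitely many components, because $\tilde u-a\in L^2$. Consequently $\mu$ is $C^1$ and piecewise smooth, and (5.3) gives $\tilde v=b^2$ outside the arches. The limit is the background with finitely many non-overlapping compactons.

**Proof of Theorem 1.** Let $\phi_j(x,t)$ be the eigenfunction normalized by (3.3), and let $x_j(t)$ be a point where $|\phi_j|$ is greatest. The equation $(-\partial_x^2+\kappa^2)\phi_j=(\kappa^2-Q)\phi_j$ gives $\|\phi_j\|_{H^1}\le C_j\|\phi_j\|_\infty$. Together with (3.3), this bounds $|\phi_j(x_j(t),t)|$ away from zero.

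By (G2) and (G3), every limit with $x_n=x_j(t_n)$ therefore has the eigenvalue $\lambda_j$, and the residue of $\tilde g$ is greatest at $x=0$. By (5.1), this residue is proportional to $\tilde u-a$. So the limit is exactly $(a+U_{\lambda_j},b^2+V_{\lambda_j})$. Since $\mathcal K$ is compact, this proves the local convergence in the theorem. Proposition 9, applied to subsequences, gives the stated asymptotics of $x_j(t)$.

Conversely, suppose that a limit along $(x_n,t_n)$ has the eigenvalue $\lambda_j$. Then $x_n-x_j(t_n)$ is bounded. If it were not, we could apply (G2) to the limits at $x_n$ and at $x_j(t_n)$, and each of two separating regions would contribute almost $1$ to the integral (3.3).

If $M>0$, fix $\lambda_*\in(-\epsilon,0)$. Define $d\in(0,z_0)$ by $U_0(d)=-2\lambda_*$, and put $y_k(t)=X_k(t;\lambda_*)-d$. Its asymptotics follow from (4.6). In case (iii), the zeros of $\tilde g(\cdot\,;\lambda_*)$ are simple. Each compacton contains one downward crossing and one upward crossing, the latter at distance $d$ to the right of its centre.

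The zeros of each of $\psi_\pm$ are uniformly separated, by Sturm comparison, because $Q\ge\lambda_*-\sup u$. So for large $n$, each simple zero of $\tilde g$ is approached by exactly one zero of $g(x_n+\cdot\,,t_n;\lambda_*)$, which crosses in the same direction. Therefore, after passing to a subsequence, those of the differences $y_k(t_n)-x_n$ that stay bounded converge to the centres of the compactons, one to each.

Now take any sequence $(x_n,t_n)$ with $t_n\to\infty$. Pass to a subsequence along which the translates converge, and each difference $x_j(t_n)-x_n$ or $y_k(t_n)-x_n$ in (2.7) has a finite or infinite limit.

- If the limit has an eigenvalue $\lambda_j$, it is the wave centred at the limit of $x_j(t_n)-x_n$. All the other waves move off to infinity, since their speeds are different.
- If it has no eigenvalue, then every $x_j(t_n)-x_n$ diverges, and the limit consists exactly of the compactons whose positions $y_k(t_n)-x_n$ stay bounded.

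Thus the translated remainders in (2.7) and (2.8) converge either to zero or to a translate of one wave with $j\notin J$. The measures involved are uniformly bounded on unit intervals, so vague convergence implies convergence of their integrals against $e^{-|y|}$. As the sequence was arbitrary, this proves (2.7) and (2.8).

Finally, let $b>0$ and $\rho_0>0$, so that $M=0$. It suffices to bound $r$ in $H^1$, since the translates of $v$ then converge locally uniformly. The function $\omega=\rho^{-1/2}$ satisfies $\omega_t=2u\omega_x-u_x\omega$. Modulo total derivatives, it follows that
$$(\omega_x^2-u\omega^2)_t\equiv(u_{xxx}+6uu_x-u_t)\,\omega^2=-2\rho_x .$$
Adding multiples of $u$ and $\rho$ and a constant, we obtain the conserved quantity
$$H=\int\Big(\omega_x^2+\frac{pr}{b\rho}-\frac{ar^2}{b^2\rho}\Big)dx .$$
Where $\rho\ge b/2$, the last two terms are $O(p^2+r^2)$. The set where $\rho<b/2$ has bounded measure, and there the integrand is $\omega_x^2-u\omega^2+O(1)$.

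Put $\phi=(\omega-\sqrt{2/b})_+$ and fix $\lambda_*\in(-\epsilon,0)$. Since $\psi_-$ has no zeros, $\mathfrak q_{\lambda_*}[\phi]\ge0$ at all times. Also $v\phi^2\le b/2$. Hence
$$\int(\phi_x^2-u\phi^2)\,dx\ge|\lambda_*|\,\|\phi\|_2^2-C,\qquad\text{so}\qquad H\ge|\lambda_*|\,\|\phi\|_2^2-C\|\phi\|_2-C .$$
This bounds $\|\phi\|_2$, and then $\|\omega_x\|_2$. Consequently $\omega(y)^2\le2\omega(x)^2+C|y-x|$. The integral of $\omega^{-4}=v$ over unit intervals is bounded, so $\omega$ is bounded away from zero. Therefore $r_x=-2\omega^{-3}\omega_x$ is bounded in $L^2$. ∎

**Proof of the corollaries.** In Corollary 2 we have $M=0$ and $\beta=0$. As $\lambda\downarrow0$, the potential $Q$ tends to $-\infty$ uniformly on compact intervals, so $N(\lambda)\to\infty$. There are thus infinitely many positive eigenvalues, and each gives a peakon. Since $v(\cdot+x_j(t),t)$ tends to a point mass, $\|\rho\|_\infty$ cannot stay bounded along any sequence $t_n\to\infty$.

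For Corollary 3, Theorem 1 applied to the wave itself shows that $\sigma$ is its only eigenvalue and that $M=0$. We may take $\delta$ small. The form $\mathfrak q_\lambda$ depends continuously on $(p,r)\in L^2\times L^2$. So a small perturbation does not change $N$ at $\sigma\pm\delta$, or at distance $\delta$ from the left end of a gap. By monotonicity, the perturbed data have $M=0$ and one eigenvalue within $\delta$ of $\sigma$. All their other eigenvalues lie within $\delta$ of the left end of a gap. Now apply Theorem 1 with $J=\{1\}$. ∎

## 6 Fifth order flow and perturbed Hénon-Heiles

The next flow of the hierarchy in [9] is obtained by replacing the time part of (1.2) with
$$\psi_t=2P\psi_x-P_x\psi,\qquad P=2\lambda^2+u\lambda+f_2,\qquad f_2=\tfrac14(u_{xx}+3u^2+v).$$
With $f=f_2+c/2$, its travelling waves of speed $c$ satisfy
$$vf^2=K,\qquad ff''-\tfrac12f'^2+2uf^2+\frac{Ku}{f}+L=0 \tag{6.1}$$
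for constants $K$ and $L$. It is shown in [9] that, under $u=q_1$, $f=-q_2^2/8$ and $K=4e$, these are Hamilton's equations for
$$h_1=\tfrac12(p_1^2+p_2^2)+q_1^3+\tfrac12q_1q_2^2+2cq_1-\frac{\ell^2}{2q_2^2}+\frac{256\,eq_1}{q_2^4}. \tag{6.2}$$
We allow $q_2$ to be real or purely imaginary, and write $P^0(\lambda)$ for the value of $P$ on the background. Global existence for this flow is not proved here, so it is a hypothesis of the next result.

**Proposition 11.** *Let $b>0$ and $\rho_0>0$. Suppose that the fifth order flow has a solution with $p,r\in C([0,\infty);H^k)$ for every $k$. Then every limit of translates with $t_n\to\infty$ is either the background or a travelling wave of this flow homoclinic to it. In the latter case its speed is $c=\lim x_n/t_n=-2P^0(\lambda_j)$ for some $j$. If $c\ne-2P^0(0)$, it is a homoclinic orbit of the perturbed Hénon-Heiles system (6.2).*

*Proof.* The densities used in section 3 are conserved by the whole hierarchy [1], so (3.1) still holds. In particular, $P-P^0$ is bounded in $L^2_x$. Now $(\log F)_t=-2P(m_++m_-)$, so (3.5) and Lemma 6 give (4.1) with $\Theta=\kappa(x+2P^0t)$.

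The proofs of Propositions 8 and 9 apply unchanged, with speeds $-2P^0(\lambda_j)$. The zeros of $\psi_-$ move by $\dot X=-2P$, and $M=0$, so $\tilde g\ge0$ on $(-\epsilon,0)$. If the limit has no eigenvalue, it is therefore the background.

Otherwise $x_n/t_n$ has a limit $c$, and every eigenvalue of the limit is a root of the quadratic $\Pi(\lambda)=P^0(\lambda)+c/2$. The argument for (5.1) now gives
$$2\kappa\tilde g=\prod_j\frac{\lambda-\mu_j(x)}{\lambda-\lambda_j},$$
with one or two factors. Each $\mu_j$ lies between $\lambda_j$ and the left end of its gap, so $\mu_j\ne0$. Hence $\hat P=2\kappa\Pi\tilde g$ is a quadratic polynomial in $\lambda$ with leading coefficient $2$, and (3.4) becomes
$$2\hat P\hat P''-\hat P'^2-4Q\hat P^2+4\kappa^2\Pi^2=0. \tag{6.3}$$
The coefficients of $\lambda^4$ and $\lambda^3$ give $\hat P=P+c/2$, with $P$ evaluated on the limit. Differentiating (6.3) then gives the travelling wave equation of the flow. If $\Pi(0)\ne0$, then $f=\hat P|_{\lambda=0}$ has no zeros. In that case the coefficients of $\lambda^{-1}$ and $\lambda^0$ are the equations (6.1), with $K=b^2\Pi(0)^2$. ∎

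Two eigenvalues have the same speed exactly when their sum is $-a/2$. This is the only situation in which a two-phase orbit of (6.2) can occur as a limit.

## 7 Conclusions

For $v\ge0$, the degenerate one-phase solutions of [9], completed by peakons and compactons, describe everything in a solution of (1.1) that does not decay. The waves that emerge, and their speeds, can be read off from the eigenvalues and the vacuum set of the initial data. The peakon train of Corollary 2 resembles the one found by Eckhardt and Teschl for the dispersionless Camassa-Holm equation [6]. Here, however, the equation contains the full KdV dispersion, and the solution stays smooth at every finite time.

Several questions remain. We have not treated $b=0$, $a<0$ with $M>0$, where smooth solitons with positive eigenvalues can persist. The theorem gives no rate of decay for the radiation, and it locates the waves only to within $O(\sqrt t)$. Finding their phases for rapidly decaying data should require a full inverse scattering theory, which is posed as a problem for a wider class of systems in [2].

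The kinks plotted in [9] have $v<0$. There the Weyl functions need not be Herglotz, and our method does not apply. Finally, a global existence theorem for the fifth order flow would make Proposition 11 unconditional.

## References

[1] Antonowicz M and Fordy A P 1989 *Commun. Math. Phys.* **124** 465.

[2] Bolsinov A V, Konyaev A Yu and Matveev V S 2026 Research problems on relations of integrable systems, Liouville foliations, and Nijenhuis geometry, arXiv:2611.39065.

[3] Breimesser S V and Pearson D B 2000 *Math. Phys. Anal. Geom.* **3** 385.

[4] Craig W 1989 *Commun. Math. Phys.* **126** 379.

[5] Deift P and Killip R 1999 *Commun. Math. Phys.* **203** 341.

[6] Eckhardt J and Teschl G 2013 *Adv. Math.* **235** 469.

[7] Eckhaus W and Schuur P 1983 *Math. Methods Appl. Sci.* **5** 97.

[8] Hakkaev S, Stanislavova M and Stefanov A G 2026 On the traveling waves of the Zakharov-Ito system, arXiv:2612.02378.

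[9] Hone A N W, Novikov V and Verhoeven C 2006 An integrable hierarchy with a perturbed Hénon-Heiles system, arXiv:nlin/0606040.

[10] Ito M 1982 *Phys. Lett. A* **91** 335.

[11] Killip R 2002 *Int. Math. Res. Not.* **2002** 2029.

[12] Killip R and Simon B 2003 *Ann. Math.* **158** 253.

[13] Luo and Yang, Orbital stability of smooth solitary waves to the Zakharov-Ito system, as described in [8].

[14] Matsuno Y 2001 *J. Math. Phys.* **42** 1744.

[15] Quaschner M and Steneker W 2026 Jet-density of finite-gap solutions for classes of BKM systems, arXiv:2604.16233.

[16] Remling C 2007 *Math. Phys. Anal. Geom.* **10** 359.

[17] Wu F and Shao F 2025 Global well-posedness and orbital stability of solitary waves for Zakharov-Ito equation, arXiv:2506.07053.

[18] Wu Z-J, Tian S-F and Yin Z-Y 2024 Action-angle variables and conservation laws expressed in terms of scattering data for an integrable hierarchy associated with the Zakharov-Ito system, *Physica D*.

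[19] Zakharov V E 1980 The inverse scattering method, in *Solitons*, Bullough R K and Caudrey P J (eds), Topics in Current Physics vol. **17**, pp. 243–285.
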